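\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ddiv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cl}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[A short proof of the Gongyo--Takagi theorem]{A short proof of the Gongyo--Takagi theorem on surfaces of globally $F$-split type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, by classical surface theory, of the theorem of Gongyo and Takagi: for a normal projective surface, dense globally $F$-split type implies Calabi--Yau type, and globally $F$-regular type implies Fano type.
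\end{abstract}

\maketitle

\section{Introduction}

A Frobenius splitting of a projective variety in characteristic $p$ can be viewed as a section of the $(p-1)$-st power of the anti-canonical bundle, as Mehta and Ramanathan \cite{MR} observed. Building on this, Schwede and Smith \cite{SS} showed that globally $F$-split varieties are of Calabi--Yau type and that globally $F$-regular varieties are of Fano type. Their boundaries depend on $p$ and need not lift to characteristic zero. They asked whether a variety in characteristic zero nevertheless has such a boundary when enough of its reductions are globally $F$-split or globally $F$-regular \cite[Question 7.1]{SS}.

Gongyo and Takagi \cite{GT} answered this question for surfaces. The purpose of this paper is to give a simpler proof of their theorem.

\begin{thm}[=Theorems \ref{thm-reg} and \ref{thm-split}]\label{main}
Let $k$ be an algebraically closed field of characteristic zero and $X$ a normal projective surface over $k$.
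\begin{enumerate}[$(1)$]
\item If $X$ is of globally $F$-regular type, then $X$ is of Fano type.
\item If $X$ is of dense globally $F$-split type, then $X$ is of Calabi--Yau type.
\end{enumerate}
\end{thm}

As in \cite{GT}, we pass to the minimal resolution $S$ and take the Zariski decomposition $-K_S=P+N$. Part (1) follows quickly. The main difficulty lies in (2), when $S$ is rational, $P^2=0$, and $P$ is proportional to a nonzero effective divisor $D$ no multiple of which moves. Here Gongyo and Takagi construct a genus one fibration on a reduction of $S$, pass to its relatively minimal model, lift that model to characteristic zero, and use Kodaira's list of fibers.

We replace these four steps by one observation. Riemann--Roch gives a $2$-form $\omega$ with neither zeros nor poles outside $D$. Up to scalars it is the only regular $2$-form on $S\setminus D$. If $\omega$ has logarithmic poles on a log resolution, then its polar divisor is the boundary we want. If not, there is no logarithmic $2$-form at all, and by Serre duality the reduced total transform $E$ of $D$ has $H^1(E,\cO_E)=0$. Modulo $p$, the normal bundle of the total transform is then killed by a power of $p$. A Frobenius splitting shows that it is also killed by a positive integer less than $p$. So it is trivial and $D$ moves, which is absurd.

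The remaining cases become short once we work up to numerical equivalence. In particular, we need neither the non-vanishing and classification results from the theory of complements (\cite{Sh}, \cite{FK}) nor the semi-ampleness theorems quoted in \cite{GT}. Apart from textbook facts on curves, surfaces and duality for Frobenius, we quote three results: the existence of Zariski decompositions, Atiyah's list of $\PP^1$-bundles over an elliptic curve, and the numerically trivial case of abundance for log surfaces. The last two are needed only when $S$ is irregular.

Several ideas below come from earlier work. The use of the pair $(S,N)$ is taken from \cite[Proposition 4.3]{GT}, and the comparison of $p$-torsion with the exponent $p-1$ from \cite[Claim 5.9]{GT}. Proposition \ref{prop-big} extends to irregular surfaces an argument of Laface and Testa \cite[Lemmas 2.2, 2.3 and 3.1]{LT}, and the construction of $\omega$ follows the proof of their Theorem 4.1. We prove everything that we use from these two papers. Part (1) was first obtained by Okawa \cite{Ok}, and another proof is due to Hwang and Park \cite{HP}. For results toward the higher-dimensional question, see \cite{GOST}, \cite{CKT} and \cite{AA}.

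Our notation follows \cite{KM}. Ground fields are algebraically closed, $\equiv$ denotes numerical equivalence, and $q(S)=h^1(S,\cO_S)$. If $q(S)=0$, then $\equiv$ and $\sim_\Q$ agree for $\Q$-divisors.

\section{Preliminaries}

\subsection{Surfaces of Fano type and of Calabi--Yau type}
In this subsection the characteristic is zero.

\begin{defi}
A normal projective variety $X$ is of \emph{Fano type} if it carries a $\Q$-divisor $\Delta\ge0$ with $(X,\Delta)$ klt and $-(K_X+\Delta)$ ample. It is of \emph{Calabi--Yau type} if it carries a $\Q$-divisor $\Delta\ge 0$ with $(X,\Delta)$ log canonical and $K_X+\Delta\sim_\Q0$.
\end{defi}

\begin{rem}\label{rem-abundance}
For a projective log canonical surface pair, $K_X+\Delta\equiv0$ implies $K_X+\Delta\sim_\Q0$. This is a special case of abundance for log surfaces (\cite{Fu2}, \cite[Corollary 1.2]{Fn}).
\end{rem}

\begin{lem}\label{lem-descent}
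Let $g\colon S\to X$ be a resolution of a normal projective surface.
\begin{enumerate}[$(1)$]
\item If $(S,N)$ is klt with $N\ge 0$ and $-(K_S+N)$ is nef and big, then $X$ is of Fano type.
\item If $S$ is of Calabi--Yau type, then so is $X$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix an ample divisor $A$ on $X$. In (1), Kodaira's lemma gives $-(K_S+N)\sim_\Q A'+G$ with $A'$ ample, $G\ge0$ and $(S,N+G)$ klt. For a small rational $\delta>0$ the divisor $A'-\delta g^*A$ is ample, so Bertini's theorem gives a klt pair $(S,\Theta)$ with $K_S+\Theta\sim_\Q-\delta g^*A$. In (2) we are given a log canonical pair satisfying this relation with $\delta=0$. In both cases $K_X+g_*\Theta\sim_\Q-\delta A$ and $K_S+\Theta=g^*(K_X+g_*\Theta)$, so $g_*\Theta$ is the required boundary.
\end{proof}

\subsection{Curves on a surface}
In this subsection $Y$ is a smooth projective surface in any characteristic. Both lemmas are standard.

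\begin{lem}\label{lem-neg}
Let $C_1,\dots,C_r$ be curves on $Y$ with negative definite intersection matrix. Let $M$ be a $\Q$-divisor whose negative coefficients occur only along the $C_i$. If $M\cdot C_i\le0$ for all $i$, then $M\ge0$.
\end{lem}

\begin{proof}
Write $M=M_+-M_-$ with $M_\pm\ge0$ having no common component. Then $0\ge M\cdot M_-\ge-M_-^2$, so $M_-=0$.
\end{proof}

\begin{lem}\label{lem-pic}
Let $Z$ be a nonzero effective divisor on $Y$ with $H^0(Y,K_Y+Z)=0$. Let $\cL$ be a line bundle on $Z$ of degree zero on every irreducible component.
\begin{enumerate}[$(1)$]
\item If $q(Y)=0$, then $\cL$ is trivial.
\item In characteristic zero, $\cL$ is the restriction of a numerically trivial line bundle on $Y$.
\end{enumerate}
\end{lem}

\begin{proof}
The line bundles on $Z$ of degree zero on every component form a smooth connected algebraic group $\Pic^0Z$ with Lie algebra $H^1(Z,\cO_Z)$ \cite[8.4/1, 8.4/2 and 9.2/13]{BLR}. By Serre duality $H^2(Y,-Z)=0$, so $H^1(Y,\cO_Y)\to H^1(Z,\cO_Z)$ is surjective. In (1) this gives $\Pic^0Z=0$. In (2) the group $\Pic^0Y$ is smooth, so $\Pic^0Y\to\Pic^0Z$ is surjective.
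\end{proof}

\subsection{Global $F$-splitting and reduction modulo $p$}

\begin{defi}
A normal projective variety $X$ in characteristic $p>0$ is \emph{globally $F$-split} if $\cO_X\to F_*\cO_X$ has an $\cO_X$-linear left inverse. It is \emph{globally $F$-regular} if, for each effective divisor $H$, the map $\cO_X\to F^e_*\cO_X(H)$ has such an inverse for some $e\ge1$.

In characteristic zero, choose a model of $X$ over a finitely generated $\Z$-subalgebra $A$ of the ground field. Then $X$ is of \emph{dense globally $F$-split type} if the geometric fibers over a dense set of closed points of $\Spec A$ are globally $F$-split. It is of \emph{globally $F$-regular type} if those over all closed points of a dense open subset are globally $F$-regular.
\end{defi}

These conditions do not depend on the model, and the second implies the first. We use them as follows. Given finitely many varieties, morphisms, divisors, vector bundles and rational forms, we enlarge $A$ so that all of them are defined over $A$. After localizing $A$, every geometric closed fiber has characteristic $p>2$ and retains the following features of the data: normality, smoothness, irreducible components, simple normal crossings, exceptional curves, identities and inequalities between divisors, ampleness, intersection numbers, and dimensions of cohomology groups.

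A \emph{reduction} will mean such a fiber for which $X_p$ is globally $F$-split, or globally $F$-regular if $X$ is assumed to be of that type. Divisors keep their names in a reduction. We always include a log resolution of the given divisors in the data. Hence a pair whose boundary is supported on these divisors is log canonical as soon as its reduction is.

\section{The divisor of a Frobenius splitting}

In this section the characteristic is $p>0$. For a normal projective surface $X$ and a divisor $H$ on it, duality for Frobenius gives
\[
\Hom(F^e_*\cO_X(H),\cO_X)\cong H^0(X,(1-p^e)K_X-H).
\]
At the generic point this identification depends only on the function field (see \cite[Section 1.3]{BK} and \cite[Section 4]{SS}). Thus, once a rational $2$-form $\omega\ne0$ is fixed, a nonzero map $\phi\colon F^e_*\cO_X\to\cO_X$ can be written as $f\omega^{1-p^e}$ with $f$ a rational function. On every normal birational model $Y$ of $X$ it has a divisor
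\[
\ddiv_Y\phi=\ddiv_Yf-(p^e-1)\ddiv_Y\omega,
\]
and $\phi$ maps $F^e_*\cO_Y(H)$ into $\cO_Y$ exactly where $\ddiv_Y\phi\ge H$. In particular, global $F$-splitting descends along birational morphisms, because effective divisors push forward to effective divisors.

\begin{lem}[cf.\ {\cite[Theorem 3.3]{HW}, \cite[Proposition 1.4]{HWY}}]\label{lem-gamma}
Let $g\colon S\to X$ be the minimal resolution, $H\ge0$ a Cartier divisor on $X$, and $\phi$ a left inverse of $\cO_X\to F^e_*\cO_X(H)$. Put $\Gamma=\frac1{p^e-1}\ddiv_S\phi$.
\begin{enumerate}[$(1)$]
\item We have $\ddiv_S\phi\ge g^*H$. In particular, $S$ is globally $F$-split.
\item The pair $(S,\Gamma)$ is log canonical and $K_S+\Gamma\sim_\Q0$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $K_S$ is $g$-nef, Lemma \ref{lem-neg} applies to $\ddiv_S\phi-g^*H$ and the $g$-exceptional curves. This proves (1).

For a birational morphism $\nu\colon Y\to S$, the formula for $\ddiv_Y\phi$ gives
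\[
K_Y+\tfrac1{p^e-1}\ddiv_Y\phi=\nu^*(K_S+\Gamma)\sim_\Q0.
\]
Suppose that $\ddiv_Y\phi$ has coefficient at least $p^e$ along a prime divisor with local equation $t$. Then $\phi(t^{-p^e})=t^{-1}$ is regular along that divisor, which is false. This proves (2).
\end{proof}

The next fact is attributed to Mehta and Srinivas in \cite[Example 3.2]{GT}. Here is a direct proof.

\begin{lem}\label{lem-atiyah}
Let $B$ be an elliptic curve and $V$ a non-split extension of $\cO_B$ by $\cO_B$. If $p>2$, then $T=\PP(V)$ is not globally $F$-split.
\end{lem}

\begin{proof}
The surface $T$ is glued from charts $U_i\times\PP^1$ with fiber coordinates $x_i=x_j+a_{ij}$. Here the cocycle $(a_{ij})$ spans the one-dimensional space $H^1(B,\cO_B)=H^1(T,\cO_T)$. Let $C$ be the section $x_i=\infty$ and $\eta$ a nonzero regular $1$-form on $B$. The forms $\eta\wedge dx_i$ glue to a form $\omega$ with divisor $-2C$.

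Suppose that $\phi=f\omega^{1-p}$ is a splitting, and put $n=2p-2$. Since $\ddiv f+nC\ge0$, we can write $f=c_ix_i^n+b_ix_i^{n-1}+\cdots$ with coefficients regular on $U_i$. Comparing charts, we find that the $c_i$ glue to a constant $c$ and that $b_j-b_i=nc\,a_{ij}$. As $p\nmid n$, we get $c=0$, that is, $\ddiv\phi\ge C$. So the identity of $\cO_T$ factors as
\[
\cO_T\to F_*\cO_T\to F_*\cO_T(C)\xrightarrow{\ \phi\ }\cO_T.
\]
But the middle arrow is zero on $H^1$, because $a_{ij}=x_i-x_j$ and the $x_i$ are local sections of $\cO_T(C)$. This contradicts $H^1(T,\cO_T)\ne0$.
\end{proof}

\section{Zariski decomposition of the anti-canonical divisor}\label{sec-zariski}

In this section $S$ is a smooth projective surface of dense globally $F$-split type in characteristic zero. For any ample divisor $H$, Lemma \ref{lem-gamma} applied to a reduction gives $-K_S\cdot H=\Gamma\cdot H\ge0$. Hence $-K_S$ is pseudo-effective, and by \cite{Fu1} it has a Zariski decomposition
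\[
-K_S=P+N.
\]
This means that $P$ is a nef $\Q$-divisor, $N\ge0$, and the components $N_i$ of $N$ satisfy $P\cdot N_i=0$ and have negative definite intersection matrix. Note that $K_S\cdot P=-P^2$. If $P\not\equiv0$, then $K_S\cdot H<0$, so all plurigenera of $S$ vanish.

\begin{prop}\label{prop-zariski}
With this notation, the following hold.
\begin{enumerate}[$(1)$]
\item The pair $(S,N)$ is log canonical.
\item If $P$ is numerically equivalent to a semi-ample $\Q$-divisor, then $S$ is of Calabi--Yau type.
\item If $q(S)=0$, then $P$ is $\Q$-linearly equivalent to an effective $\Q$-divisor.
\end{enumerate}
\end{prop}

\begin{proof}
(1) In a reduction, take $\Gamma$ as in Lemma \ref{lem-gamma}. Since $(\Gamma-N)\cdot N_i=P\cdot N_i=0$, Lemma \ref{lem-neg} gives $\Gamma\ge N$. So $(S_p,N)$ is log canonical, and hence so is $(S,N)$.

(2) Let $L\equiv mP$, with $m\ge 1$, be a general member of a base point free linear system. By Bertini's theorem $(S,N+\frac1mL)$ is log canonical. Now apply Remark \ref{rem-abundance}.

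(3) We may assume that $P\not\equiv0$. Take $m>0$ with $mP$ integral. Then $h^2(mP)=h^0(K_S-mP)=0$, so Riemann--Roch gives $h^0(mP)\ge1+\frac12m(m+1)P^2\ge1$.
\end{proof}

\begin{prop}\label{prop-big}
If $P^2>0$, then $S$ is of Calabi--Yau type.
\end{prop}

\begin{proof}
We check the hypothesis of Proposition \ref{prop-zariski} (2). Since $P$ is nef and big, there are only finitely many curves $C_i$ with $P\cdot C_i=0$, and their intersection matrix is negative definite. If there are none, then $P$ is ample. Otherwise choose an integral combination $Z$ of the $C_i$ with $Z\cdot C_i<0$ for all $i$. It is effective by Lemma \ref{lem-neg}.

For large $m$ the divisor $mP-Z$ is big, so it is positive on all but finitely many curves. None of the exceptions is a $C_i$. After increasing $m$, it is therefore ample by Nakai's criterion. Multiplying $m$ and $Z$ by the same integer, we may assume that $mP$ is integral and that $mP-Z-K_S$ is ample too.

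Since $P\cdot(K_S+Z)=-P^2<0$, we have $H^0(S,K_S+Z)=0$. Lemma \ref{lem-pic} (2) gives a divisor $L\equiv mP$ with $\cO_Z(L)\cong\cO_Z$. By Kodaira vanishing $H^1(S,L-Z)=0$, so $L$ has a section vanishing nowhere on $Z$. As $L-Z$ is ample, a multiple of $L$ has no base points outside $Z$ either. Thus $L$ is semi-ample.
\end{proof}

\section{Main results}

We work over an algebraically closed field of characteristic zero, and begin with part (1) of Theorem \ref{main}.

\begin{thm}\label{thm-reg}
A normal projective surface $X$ of globally $F$-regular type is of Fano type.
\end{thm}

\begin{proof}
Let $g\colon S\to X$ be the minimal resolution. By Lemma \ref{lem-gamma} (1), Section \ref{sec-zariski} applies to $S$. Choose an effective ample divisor $H$ on $S$ with $\Supp H\supseteq\Supp N$ and $H^1(S,H)=0$. Choose an effective Cartier divisor $H_X$ on $X$ with $g^*H_X\ge H$. In any reduction, Lemma \ref{lem-gamma} applied to $H_X$ gives a left inverse $\phi$ of $\cO_{S_p}\to F^e_*\cO_{S_p}(H)$ for some $e$. Taking $H^1$, we see that $q(S)=0$.

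By Proposition \ref{prop-zariski} (3) we have $P\sim_\Q G\ge0$. Take a reduction whose data include $G$. There $G$ meets each of its components non-negatively, so $P$ remains nef. Put $\epsilon=1/(p^e-1)$ and $\Gamma=\epsilon\ddiv\phi\ge\epsilon H$. Since $(\Gamma-\epsilon H-N)\cdot N_i=-\epsilon H\cdot N_i<0$, Lemma \ref{lem-neg} gives
\[
\Gamma\ge N+\epsilon H.
\]
Hence $(S,N+\epsilon H)$ is log canonical. As $S$ is smooth and $\Supp H\supseteq\Supp N$, the pair $(S,N)$ is klt. Moreover $P-\epsilon H$ is numerically equivalent to an effective $\Q$-divisor on $S_p$, so $P^2\ge\epsilon P\cdot H\ge\epsilon^2H^2>0$. We conclude by Lemma \ref{lem-descent} (1).
\end{proof}

We turn to part (2).

\begin{thm}\label{thm-split}
A normal projective surface $X$ of dense globally $F$-split type is of Calabi--Yau type.
\end{thm}

Two cases are not covered by Section \ref{sec-zariski}, and we treat them first. In both propositions, $S$, $P$ and $N$ are as in that section.

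\begin{prop}\label{prop-regular}
If $P^2=0$, $P\not\equiv0$ and $q(S)=0$, then $S$ is of Calabi--Yau type.
\end{prop}

\begin{proof}
By Proposition \ref{prop-zariski} (3), we can write $P\sim_\Q aD$, where $a>0$ and $D$ is an effective integral divisor whose coefficients have greatest common divisor $1$. Then $D$ is nef and $D^2=K_S\cdot D=0$, so $D$ has degree zero on each of its components. The Hodge index theorem gives:
\begin{enumerate}
\item[(a)] If $M\ne0$ is an effective divisor supported on $D$ and $M^2\ge0$, then $M\equiv jD$ for some rational $j>0$.
\end{enumerate}
Note that the polar divisor $M$ of a non-constant rational function satisfies $M^2=M\cdot R\ge0$, where $R$ is the divisor of zeros. Equality holds only if $M$ and $R$ are disjoint.

Put $U=S\setminus\Supp D$. If $U$ has a non-constant regular function, then its polar divisor $M$ is numerically proportional to $P$ by (a). So $M^2=0$ and $|M|$ is base point free, and we are done by Proposition \ref{prop-zariski} (2). We may therefore assume that every regular function on $U$ is constant. This implies:
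\begin{enumerate}
\item[(b)] If $G$ is an effective $\Q$-divisor and $G\equiv tD$ with $t\in\Q$, then $G=tD$.
\end{enumerate}
Indeed, a positive multiple of $G-tD$ is the divisor of a function regular on $U$.

We have $\chi(K_S+D)=1$ and $h^2(K_S+D)=h^0(-D)=0$. So there is a rational $2$-form $\omega\ne0$ with $\ddiv\omega+D\ge0$. Applying (b) to $\ddiv\omega+D+N\equiv(1-a)D$, we get
\[
\Delta:=-\ddiv\omega=N+aD,\qquad 0\le\Delta\le D.
\]
Since $K_S+\Delta\sim0$, it remains to prove the following.

\begin{cl}\label{cl-lc}
The pair $(S,\Delta)$ is log canonical.
\end{cl}

Let $\nu\colon Y\to S$ be a log resolution of $(S,D)$ which is an isomorphism over $U$. Put $Z=\nu^*D$ and $E=Z_{\mathrm{red}}$. Suppose that the claim fails, that is, $\omega$ has a pole of order at least two along some component of $E$. Since $\omega$ has no zeros or poles on $U$, every regular $2$-form on $U$ is a constant multiple of $\omega$. Hence
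\begin{equation}\tag{$\ast$}\label{eq-star}
h^0(Y,K_Y+E)=0,\qquad q(Y)=0,\qquad h^0(Y,Z)=1,
\end{equation}
where the last equality holds because regular functions on $U$ are constant.

Take a reduction of all these data, so that \eqref{eq-star} holds on $Y_p$. Let $\phi=f\omega^{1-p}$ be a splitting of $S_p$. Then
\[
\ddiv f+(p-1)\Delta=(p-1)\Gamma\ge0.
\]
The function $f$ is not constant, because $(S_p,\Gamma)$ is log canonical by Lemma \ref{lem-gamma} and $(S_p,\Delta)$ is not. Its polar divisor $M$ satisfies $M\le(p-1)D$ and $M^2\ge0$. Being supported on $D$, it is the reduction of a divisor on $S$ with the same coefficients and the same self-intersection. Applying (a) and (b) to that divisor gives $M=jD$. Since the coefficients of $D$ have no common factor, $j$ is an integer, and
\[
1\le j\le p-1.
\]

Consider the line bundle $\cL=\cO_Z(Z)$ on the curve $Z\subset Y_p$. As $M^2=0$, the divisor of zeros of $f$ is disjoint from $D$, and it is linearly equivalent to $jD$. So $\cL^j$ is trivial. On the other hand, $\cL|_E$ has degree zero on every component, so it is trivial by \eqref{eq-star} and Lemma \ref{lem-pic} (1). Some power $F^n$ of the absolute Frobenius of $Z$ factors through $E=Z_{\mathrm{red}}$, so $\cL^{p^n}=(F^n)^*\cL$ is trivial as well. Since $j$ is prime to $p$, we get $\cL\cong\cO_Z$. The exact sequence
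\[
0\to\cO_{Y_p}\to\cO_{Y_p}(Z)\to\cL\to0
\]
and $q(Y_p)=0$ now give $h^0(Y_p,Z)\ge2$, contradicting \eqref{eq-star}. This proves the claim and the proposition.
\end{proof}

For irregular surfaces we use the familiar device of contracting the $(-1)$-curves orthogonal to a nef divisor (cf.\ \cite{Sa}). That the surface of Lemma \ref{lem-atiyah} is the only obstruction here is known from \cite{Sh} and \cite{FK}; we give a direct argument.

\begin{prop}\label{prop-irregular}
If $P^2=0$, $P\not\equiv0$ and $q(S)>0$, then $S$ is of Calabi--Yau type.
\end{prop}

\begin{proof}
Successively contract $(-1)$-curves of $P$-degree zero until none is left. We obtain $h\colon S\to T$ with $T$ smooth and $P=h^*P_T$, where $P_T=h_*P$ is nef and $P_T^2=K_T\cdot P_T=0$. Putting $N_T=h_*N$, we have
\[
K_T+N_T=-P_T,\qquad K_S+N=h^*(K_T+N_T).
\]

The plurigenera vanish, so by Enriques' theorem $T$ is obtained by $r\ge0$ blow-ups from a $\PP^1$-bundle over a curve $B$ of genus $q=q(S)$. Thus $K_T^2=8(1-q)-r$. Suppose that $r>0$. Then every $K_T$-negative extremal ray is spanned by a $(-1)$-curve \cite[Theorem 1.28]{KM}, and $P_T$ is positive on it. By the cone theorem, $K_T+mP_T$ is nef when $m>0$ and $mP_T$ is integral. This is impossible, since $(K_T+mP_T)^2=K_T^2<0$.

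So $T\to B$ is a $\PP^1$-bundle; let $\ell$ be a fiber. As $T$ has Picard number two, the classes orthogonal to $P_T$ form the line spanned by $P_T$. This line is also spanned by $K_T$. Hence $K_T^2=0$, and $B$ is an elliptic curve.

Call an irreducible curve on $T$ \emph{null} if its class lies on this line. A null curve has arithmetic genus one and dominates $B$, so it is smooth. Distinct null curves are disjoint. The components of $N_T$ are null because $P_T\cdot N_T=0$, and their coefficients are at most one by Proposition \ref{prop-zariski} (1).

We claim that there is a reduced sum $R$ of null curves with $R\cdot\ell\ge2$. By Atiyah's classification (\cite{At}; see also \cite[V, Theorem 2.15]{Ha}), a $\PP^1$-bundle over $B$ is one of the following.
\begin{enumerate}[(i)]
\item The projectivization of a sum of two line bundles. There are two disjoint sections with $C_1+C_2\equiv-K_T$. Both are null because $P_T$ is nef, and we take $R=C_1+C_2$.
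\item The symmetric square of $B$, mapping to $B$ by addition. Let $R$ be the image of the diagonal $\delta\subset B\times B$. The pull-back of $K_T$ to $B\times B$ is linearly equivalent to $-\delta$, so $K_T\cdot R=-\delta^2=0$. Thus $R$ is null, and $R\cdot\ell=4$.
\item The projectivization of the non-split extension $V$ of $\cO_B$ by $\cO_B$. This case does not occur. Indeed, in a reduction we still have $h^0(V)=1$, so $V$ remains non-split, while $T_p$ is globally $F$-split because $S_p$ is. This contradicts Lemma \ref{lem-atiyah}.
\end{enumerate}

Adding the missing components of $N_T$ to $R$, we may assume that $R\ge N_T$. Since $N_T\cdot\ell\le2\le R\cdot\ell$, there is a $\Q$-divisor $\Delta_T$ with $N_T\le\Delta_T\le R$ and $\Delta_T\cdot\ell=2$. Then $K_T+\Delta_T\equiv0$, and $(T,\Delta_T)$ is log canonical because $R$ is smooth. The effective divisor $\Delta=N+h^*(\Delta_T-N_T)$ satisfies $K_S+\Delta=h^*(K_T+\Delta_T)$. So $S$ is of Calabi--Yau type by Remark \ref{rem-abundance}.
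\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-split}]
By Lemma \ref{lem-gamma} (1), the minimal resolution $S$ of $X$ is of dense globally $F$-split type. By Lemma \ref{lem-descent} (2), it suffices to show that $S$ is of Calabi--Yau type. This is Proposition \ref{prop-zariski} (2) if $P\equiv0$, and Proposition \ref{prop-big} if $P^2>0$. Propositions \ref{prop-regular} and \ref{prop-irregular} cover the remaining cases.
\end{proof}

\begin{rem}
The example in \cite[Remark 5.10]{GT} illustrates Claim \ref{cl-lc}. Blow up $\PP^2$ at nine general points of a cuspidal cubic, and let $D$ be the strict transform of the cubic. The form $\omega$ with divisor $-D$ acquires a double pole on the last exceptional curve of the minimal log resolution of the cusp, and $E$ is a tree of rational curves. The proof of the claim shows directly that this surface is not of dense globally $F$-split type.
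\end{rem}

\end{document}
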